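\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\im}{im}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\cA{\mathcal A}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\m{\mathfrak m}
\def\p{\mathfrak p}
\def\RG{\mathbf R\Gamma}

\begin{document}
\title[Gale-Robinson quivers]{Gale-Robinson quivers: reddening sequences and calibrated cluster variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every proper full subquiver of a Gale-Robinson quiver has a reddening sequence. From this we deduce the conjecture of Glick and Weyman on cyclic calibrated representations. It holds as stated, together with its converse, whenever the dimer potential is nondegenerate, and it holds for $F$-polynomials whenever the exchange matrix is nonzero. We also show that their mutation theorem is sharp and that, for a nondegenerate potential, the only cluster variables to which it can be applied indefinitely are the terms of the Gale-Robinson sequence.
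\end{abstract}

\maketitle

\section{Introduction}
The solutions of the Gale-Robinson recurrence
\[
x_ix_{i+N}=x_{i+a}x_{i+b}+x_{i+c}x_{i+d},\qquad a+b=c+d=N,
\]
are cluster variables, and their Laurent expansions are well understood \cite{S,BPW,JMZ,CM}. M. Glick and J. Weyman \cite{GW} traced these formulas to a class of representations, called calibrated, whose $F$-polynomials count order filters. Their main theorem gives a sufficient condition for the periodic mutation $\Theta$ to keep a representation calibrated. Two questions arise when one uses it to reach cluster variables other than the $x_i$.
\begin{enumerate}
\item Which calibrated representations come from cluster variables in the first place? A large family is predicted in \cite[Conjecture 5.9]{GW}.
\item When can the theorem be iterated to give an infinite family of formulas?
\end{enumerate}

We prove the conjecture, and we answer the second question whenever cluster variables have well-defined representations. The difficulty is to show that a suitable mutation sequence exists. We do this with noncommutative crepant resolutions of toric threefolds. Mutations are known to connect the toric resolutions of several such singularities, by work of Y. Nakajima \cite{N} and R. Tomonaga \cite{T1}, and all resolutions of a cone over a del Pezzo surface, by work of A. Nordskova and M. Van den Bergh \cite{NV}. We must reach a resolution that is usually not toric, over an arbitrary lattice quadrilateral. We do so by hand for one family of triangles and then show that the result survives cutting the polygon.

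The results are stated in the rest of this section, and Section \ref{secBack} collects background. Section \ref{secToric} treats toric resolutions and Section \ref{secCut} contains the cutting argument. Section \ref{secCluster} returns to cluster algebras and proves Theorems \ref{thmRed} and \ref{thmCyclic}. Section \ref{secTheta} proves Theorem \ref{thmTheta}.

\subsection{The quiver and the potential}
Let $a,b,c,d$ be positive integers with $a+b=c+d=N$ and $\gcd(a,c,N)=1$. We assume $\{a,b\}\ne\{c,d\}$, since otherwise the exchange matrix is zero. Give variables $z_1,z_2,z_3,z_4$ the degrees $a,b,-c,-d$, and write $\deg\lambda=\deg z^\lambda$ for $\lambda\in\Z^4$.

The Gale-Robinson quiver $Q$ has vertices $1,\dots,N$. It has an arrow $i\to j$ for each variable of degree $j-i$. It also has one for each product $z_pz_q$ of degree $j-i$, with $p\le2<q$, such that neither $i+\deg z_p$ nor $i+\deg z_q$ is a vertex. Drawing $z_1,z_2,z_3,z_4$ as steps East, West, South and North embeds $Q$ in a torus. The faces are triangles and squares whose arrows multiply to $z_1z_2z_3z_4$, and the potential $W$ is their sum, signed by orientation.

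Let $B=(b_{ij})$ with $b_{ij}=\#\{j\to i\}-\#\{i\to j\}$. For a set $J$ of vertices, $Q_J$ and $B_J$ denote the restrictions to $J$. The quiver $Q$ has no loops, but it can have $2$-cycles.

\subsection{The representations}
Order $X_t=\{\lambda\in\Z^4:1\le\deg\lambda-t\le N\}$ componentwise. A finite interval-closed set $S\subseteq X_t$ defines the \emph{calibrated} representation $M(S,t)$. It has a basis vector $f_\lambda$ at the vertex $\deg\lambda-t$ for each $\lambda\in S$. An arrow $z^\mu$ leaving that vertex sends $f_\lambda$ to $f_{\lambda+\mu}$, or to zero if $\lambda+\mu\notin S$. By \cite[Theorem 5.2]{GW} its $F$-polynomial is
\begin{equation}\label{eqF}
F(M(S,t))=\sum_{\text{filters }S'\subseteq S}\ \prod_{\lambda\in S'}y_{\deg\lambda-t}.
\end{equation}
For $v\in J$ put
\[
S(J,v)=\{\lambda\in X_{-v}:\lambda\ge0,\ v+\deg\mu\in J\text{ for all }\mu\in X_{-v}\cap[0,\lambda]\}.
\]
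When this set is finite, write $P(J,v)=M(S(J,v),-v)$.

If $W$ is nondegenerate, each non-initial cluster variable $z$ has a representation $M(z)$ of $(Q,W)$ with the same $F$-polynomial \cite{DWZ2}. The conjecture of Glick and Weyman says that every $P(J,v)$ is some $M(z)$.

\subsection{The main results}
\begin{thm}\label{thmRed}
For every nonempty $J\subsetneq\{1,\dots,N\}$, the matrix $B_J$ has a reddening sequence.
\end{thm}

\begin{thm}\label{thmCyclic}\leavevmode
\begin{enumerate}
\item If $S(J,v)$ is finite, then $F(P(J,v))$ is the $F$-polynomial of a cluster variable of $B$, reached by mutations in $J$.
\item The potential $W$ is nondegenerate if and only if $\gcd(ab,cd)=1$.
\item Suppose $\gcd(ab,cd)=1$. Then $S(J,v)$ is finite for all proper $J$, and the $P(J,v)$ are exactly the representations $M(z)$ that have a simple top.
\end{enumerate}
\end{thm}

The operation $\Theta$ mutates at $1$ and then lowers all labels by one modulo $N$. A set $S\subseteq X_t$ is \emph{sturdy} if it contains every $\mu$ of degree $t+1$ for which $\{\mu+e_1,\mu+e_2\}\subseteq S$ or $\{\mu-e_3,\mu-e_4\}\subseteq S$. The ``if'' in the first part below is the main theorem of \cite{GW}.

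\begin{thm}\label{thmTheta}
Let $M=M(S,t)$ with $S$ connected.
\begin{enumerate}
\item Suppose $M$ is not the simple representation at $1$. Then $\Theta(M)$ is calibrated if and only if $S$ is sturdy.
\item Suppose $\gcd(ab,cd)=1$ and $M=M(z)$. Let $r$ be the degree of $z$ as a homogeneous function of $x_1,\dots,x_N$. For all large $|k|$, the representation $\Theta^k(M)$ has a $\Z^4$-graded piece of dimension at least $r$. It is calibrated for infinitely many $k$ if and only if $z$ is one of the $x_i$.
\end{enumerate}
\end{thm}

\section{Background}\label{secBack}
We use left modules and compose paths from right to left. Silting complexes, tilting modules and the resolving modules defined below are considered up to additive equivalence, so only the set of indecomposable summands matters. Two of them are \emph{adjacent} if they share all but at most one summand, and \emph{connected} if a finite chain of adjacencies joins them.

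\subsection{Silting complexes}
Let $\Lambda$ be module-finite over a complete noetherian local ring $(R,\m)$. A two-term complex of projectives $U$ is \emph{presilting} if $\Hom(U,U[1])=0$. It is \emph{silting} if it also has as many summands as $\Lambda$. A \emph{tilting module} is a module quasi-isomorphic to a silting complex.

A class $\theta\in K_0(\operatorname{proj}\Lambda)_{\mathbb R}$ pairs with dimension vectors. A module of finite length is \emph{$\theta$-semistable} if $\theta$ vanishes on it and is nonpositive on its submodules. Call $\theta$ \emph{generic} if it lies on at most one rational hyperplane. The following facts are proved for finite dimensional algebras in \cite{AIR,Ja,DIJ,BST}, and reduction modulo $\m$ extends them to $\Lambda$ \cite{Ki}.
\begin{itemize}
\item[(S1)] The summands of a silting complex give a basis of $K_0$. A presilting complex that is not silting has two distinguished silting completions (Bongartz and co-Bongartz), which are distinct. There are no others if it lacks just one summand. If it has finitely many completions, they are all connected.
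\item[(S2)] For an idempotent $e$, tensoring with $\Lambda/(e)$ preserves silting complexes and adjacency. It identifies the graph of completions of $\Lambda e$ with the graph of silting complexes of $\Lambda/(e)$. This graph is finite if $\Lambda/(e,\m)$ has finite representation type. The completion over $\Lambda/(e)[1]$ is the sum of $\Lambda e$ and the cone of a left $\add\Lambda e$-approximation of $\Lambda$.
\item[(S3)] Suppose $R/\m=\C$. In the interior of the cone spanned by the summands of a silting complex there is no nonzero semistable module. At a generic point of a facet there is exactly one stable module, and its dimension vector is a primitive normal to the facet.
\item[(S4)] If $\Lambda$ is finite dimensional and has a finite maximal chain of torsion classes, then $\Lambda$ is connected to $\Lambda[1]$.
\end{itemize}

\subsection{Quivers with potential and wall-crossing}
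Here $B$ is any skew-symmetric integer matrix. Its $g$-vectors give two families $\Delta^+$ and $\Delta^-$ of simplicial \emph{cluster cones}, containing the positive and the negative orthant respectively. In each family the cones correspond to clusters and the rays to cluster variables. Mutation at $k$ crosses a facet, whose normal is a $c$-vector, and replaces the generator $g_k$ by
\begin{equation}\label{eqg}
-g_k+\sum_j\max(\epsilon b'_{jk},0)\,g_j,
\end{equation}
where $(b'_{ij})$ is the current matrix and $\epsilon$ is a sign. A reddening sequence exists exactly when the positive orthant belongs to $\Delta^-$.

\begin{itemize}
\item[(C1)] Take a nondegenerate potential on the $2$-acyclic quiver of $B$, and consider nilpotent modules. In the interior of a cluster cone there is no nonzero semistable module. At a generic point of a facet, the semistable modules are the direct sums of one stable module, which has primitive dimension vector and no self-extensions \cite{Mo}. The minimal projective presentation of $M(z)$ is presilting, its terms have no common summand, and its class generates the ray of $z$ in $\Delta^-$ \cite{DWZ2}.
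\end{itemize}

Now take any quiver with potential that has matrix $B$, allowing $2$-cycles. By \cite[Theorem 7.6]{JS}, modules $M,M'$ with dimension vectors $n,n'$ satisfy
\begin{equation}\label{eqEuler}
\hom(M,M')-\operatorname{ext}^1(M,M')+\operatorname{ext}^1(M',M)-\hom(M',M)=n^TBn'.
\end{equation}
Let $D_n$ be the derivation of $\C[x_i^{\pm1}][[y_i]]$ with $D_n(y_i)=0$ and $D_n(x_i)=n_ix_i\hat y^n$, where $\hat y^n=y^nx^{Bn}$.
\begin{itemize}
\item[(C2)] Each generic $\theta\in n^\perp$ carries an automorphism $\exp(\sum_{k\ge1}c_kD_{kn})$, determined by the nilpotent $\theta$-semistable modules. It is trivial if there are none. If they are the direct sums of one stable module of dimension $n$ without self-extensions, the $c_k$ are universal constants. The ordered product of these automorphisms or their inverses, according to the direction of crossing, along a generic path from the positive to the negative orthant sends $x_v$ to
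\[
x_v\sum_n\chi(\operatorname{Quot}_nP_v)\,\hat y^n .
\]
Here $P_v$ is the projective at $v$ of the complete Jacobian algebra.
\end{itemize}
This is \cite[Theorems 6.5 and 10.1]{Br} followed by Joyce's integration map \cite[Theorem 6.12]{Jo}; see \cite[Section 2]{CMQ} for the nilpotent version. It is usually stated for $2$-acyclic quivers. However, Bridgeland's two theorems concern arbitrary quivers with relations, and the integration map requires only \eqref{eqEuler}.

\subsection{Noncommutative crepant resolutions}
Let $R$ be a complete local normal Gorenstein domain of dimension three. Call a nonzero reflexive module $T$ \emph{resolving} if $A=\End_R(T)$ is Cohen-Macaulay (CM) and has finite global dimension \cite{V2}. Such an $A$ is $3$-Calabi-Yau, and CM modules over its localizations are projective. We write $T\sim T'$ for connected resolving modules, and we use the following results of \cite{IR} and \cite[Sections 4 and 5]{IW}.
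\begin{itemize}
\item[(N1)] If $G$ is reflexive and $\End_R(G)$ is CM, then $\Hom_R(G,T)$ has projective dimension at most one over $A$ and no self-extensions. It is tilting exactly when $G$ is resolving.
\item[(N2)] The endomorphism ring of a tilting $A$-module is CM of dimension three and has finite global dimension.
\item[(N3)] If $\p$ has height two, all tilting modules over the $2$-Calabi-Yau algebra $\widehat{A_\p}$ are connected \cite[Section 6]{IR}.
\end{itemize}

For a tilting $A$-module $V$ put $h(V)=\Hom_A(V,T)$. Then $h(\Hom_R(G,T))=G$.

\begin{lem}\label{lemh}
The module $h(V)$ is resolving, and $h$ induces an anti-isomorphism $\End_A(V)\to\End_R(h(V))$. In particular $h$ preserves adjacency. A silting complex sharing a nonzero summand with $V$ is a tilting module.
\end{lem}
\begin{proof}
Both endomorphism rings are reflexive. At a prime of height at most one, $A$ is Morita equivalent to a discrete valuation ring or a field, so $V$ is a progenerator and the map is bijective. It is therefore bijective, and (N2) applies. It follows that every summand of $V$ has positive rank. Over the fraction field a silting complex lies in a single degree, which a shared summand forces to be zero. Its $H^{-1}$ is then a torsion submodule of a projective module, so it vanishes.
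\end{proof}

For a nonzero summand $T_0=eT$, let $\Omega_{T_0}T$ be the sum of $T_0$ and the kernel of a right $\add T_0$-approximation of $T$. By (S2) and left exactness of $h$,
\begin{equation}\label{eqOmega}
\Omega_{T_0}T=h\bigl(\text{the completion of $Ae$ over }A/(e)[1]\bigr).
\end{equation}
Call $T$ a \emph{generator} if $R$ is a summand. Then $T$ is CM, and $\Omega T:=\Omega_RT$ is the sum of $R$ and the syzygy of $T$. The operation $\Omega$ permutes the resolving generators, with inverse $\Omega^{-1}T=(\Omega(T^*))^*$.

Let $T$ be a generator, so that $T=Ae_0$ is a projective $A$-module. For a tilting module $V$, form the extension $0\to T^r\to V^+\to V\to0$ given by generators of $\Ext^1_A(V,T)$. Then $\beta(V)=T\oplus V^+$ is tilting and has the same image as $V$ over $A/(e_0)$. By (S2), $\beta$ preserves adjacency and fixes the completions of $T$.

\begin{lem}\label{lemOmega}
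If $T\sim T'$ are resolving generators, then $\Omega^{\pm1}T\sim\Omega^{\pm1}T'$.
\end{lem}
\begin{proof}
Applying $\Hom_R(-,T)$, then $\beta$, then $h$ turns a chain from $T$ to $T'$ into a chain of generators. Taking syzygies permutes the nonfree indecomposable CM modules, so $\Omega^{\pm1}$ preserves adjacency of generators.
\end{proof}

\section{Toric resolutions}\label{secToric}
Let $\Pi$ be a convex lattice polygon and $R=R_\Pi$ the completed toric ring of the cone over it. Take a power series ring with one variable for each vertex of $\Pi$, graded by the class group $H$ of $R$. The degrees of the variables sum to zero. The graded pieces $R_i$, $i\in H$, are the reflexive $R$-modules of rank one, with $R_0=R$ and $\Hom_R(R_i,R_j)=R_{j-i}$. A module is \emph{toric} if it has the form $T_I=\bigoplus_{i\in I}R_i$.

The singular primes $\p$ of height two correspond to the edges of lattice length greater than one. The local class group $H_\p$ is the quotient of $H$ by the degrees of the variables off the edge. It is nonzero and is generated by the degree of either remaining variable.

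If $\Pi$ is a triangle, then $H$ is finite and $T_H$ is the only toric resolving module. Its endomorphism ring is given by the McKay quiver with commutation relations.

If $\Pi$ is a quadrilateral, let $z_1,z_2$ belong to opposite vertices, and write $a,b,-c,-d\in H$ for the four degrees. Put $N=a+b=c+d$, and let $\Sigma$ be the monoid generated by $a,b,c,d$. The group $H$ has rank one, and some homomorphism $H\to\Z$, which we call the height, is positive on $\Sigma\setminus0$. The module $H^2_\m(R_i)$ is the degree $i$ part of the sum of the second local cohomology modules of the polynomial ring at $(z_1,z_2)$ and at $(z_3,z_4)$. Hence $R_i$ is CM exactly when $\pm i\notin N+\Sigma$. Call $I$ \emph{admissible} if no difference of two of its elements lies in $N+\Sigma$. This says that $\End_R(T_I)$ is CM.

\begin{lem}\label{lemFactor}
Let $\Pi$ be a quadrilateral, let $K\subseteq H$ satisfy $K+\Sigma\subseteq K$, and put $I=K\setminus(K+N)$. Every monomial map between summands of $T_I$ is a composite of such maps, each given by a variable or by a product $z_pz_q$ with $p\le2<q$.
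\end{lem}
\begin{proof}
It suffices to find a first step for a nonconstant monomial from $i$ to $j$. If only $z_1,z_2$ occur, or only $z_3,z_4$, then any variable that occurs leads to an element of $I$. Otherwise say $z_1z_3$ divides the monomial, and suppose $i+a,i-c\notin I$. Then $i+a\in K+N$ and $i-c\notin K$. The first gives $i+a-c\in K+d\subseteq K$. The second gives $i+a-c-N=i-c-b\notin K$. So $i+a-c\in I$.
\end{proof}

The Gale-Robinson parameters define a quadrilateral with $H=\Z$. Its vertices are the images of the unit vectors in $\Z^4/\Z(a,b,-c,-d)$. The module $T_{\{1,\dots,N\}}$ is resolving \cite{V2}, and the next lemma is due to R. Eager \cite{E}.

\begin{lem}\label{lemJac}
The complete Jacobian algebra of $(Q,W)$ is $\End_R(T_{\{1,\dots,N\}})$. The uncompleted one is the span of the monomial maps.
\end{lem}
\begin{proof}
By Lemma \ref{lemFactor}, $Q$ is the quiver of the endomorphism ring. The Calabi-Yau property shows that there are as many minimal relations as arrows. The cyclic derivatives are relations, and any two differ in their source or their monomial. So it suffices to see that none follows from relations whose monomial is a proper divisor of its own.

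This is clear for the derivative by a diagonal arrow, whose monomial is quadratic. The two paths in the derivative by a horizontal arrow run on opposite sides of it, so they use $z_3$ and $z_4$ in opposite orders. The smaller relations only commute a horizontal arrow with a vertical one, which preserves this order. Vertical arrows are treated in the same way.
\end{proof}

Part (1) of the next lemma is due to Tomonaga \cite{T1}; we include the short argument.

\begin{lem}\label{lemToric}
Let $\Pi$ be a triangle or a quadrilateral for which $R$ has a toric resolving module.
\begin{enumerate}
\item All toric resolving modules are connected.
\item Let $\p$ be a singular prime of height two and $\rho\in H_\p$. There is a toric resolving module $G$ with the following property. If $e$ projects onto the summands whose class in $H_\p$ is not $\rho$, then $\Lambda=\End_R(G)/(e)$ is killed by $\p$, and $\Lambda/\m\Lambda$ has finite representation type.
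\end{enumerate}
\end{lem}
\begin{proof}
For a triangle (1) is trivial. In (2) only the arrows of one variable survive, so $\Lambda$ is the completed path algebra of an oriented cycle.

Let $\Pi$ be a quadrilateral. An admissible set meets each coset of $\Z N$ at most once, and the admissible set $\Sigma\setminus(\Sigma+N)$ meets them all. By (N1), $T_I$ is therefore resolving exactly when $I$ is an admissible transversal of $H/\Z N$.

Given two such sets $I\ne I'$, pick $m$ of greatest height in their symmetric difference, say $m\in I$. Then $m-kN\in I'$ for some $k\ge1$. No other $i\in I$ lies in $m+\Sigma$, since it would belong to $I'$ and violate admissibility there. Thus replacing $m$ by $m-N$ keeps $I$ admissible and brings it closer to $I'$. This proves (1).

For (2), we may assume by symmetry that $\p$ is given by $z_2=z_4=0$. In $H_\p$ we have $a=c=0$ and $b=d=N\ne0$. After translating, we may assume $\rho=N$. Take $G=T_I$ with $I=\Sigma\setminus(\Sigma+N)$, and let $I_\rho$ be the part of $I$ of class $\rho$. Note that an element of $\Sigma$ of class $\rho$ lies in $b+\Sigma$ or in $d+\Sigma$.

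Among the steps of Lemma \ref{lemFactor} involving $z_2$ or $z_4$, only $z_2z_4$ preserves the class. Suppose it starts at $i\in I_\rho$. If $i+b\notin I$, then $i-a\in\Sigma$. Since $i\notin\Sigma+N$, this element lies in $d+\Sigma$, and so $i-d\in I$. In either case the step factors through a summand of another class. Hence every monomial involving $z_2$ or $z_4$ vanishes in $\Lambda$.

Two monomials in $z_1,z_3$ with a common source or target, neither dividing the other, would give $i,j\in I_\rho$ with $j\in i+a+c+\Sigma$. But this set lies in $N+\Sigma$. So the left and right projectives of $\Lambda$ are uniserial, and $\Lambda/\m\Lambda$ is a Nakayama algebra.
\end{proof}

\begin{prop}\label{propLift}
Let $\Pi$ be a triangle or a quadrilateral, $T$ a toric resolving module, and $A=\End_R(T)$. A tilting $A$-module $V$ with $h(V)\sim T$ is connected to $A$.
\end{prop}
\begin{proof}
Define the \emph{type} of $V$ to be the list of tilting modules $\widehat{V_\p}$, where $\p$ runs over the singular primes of height two. At all other nonmaximal primes $V$ is a progenerator.

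\emph{Step 1: $V$ is determined by its type and $h(V)$.} Let $V'$ have the same type. Since $V'$ has depth at least two, so does $\Hom_A(V,V')$. Away from $\m$ this module lies locally in $\add\End_A(V)$, so it is reflexive. It therefore equals $\Hom_R(h(V'),h(V))$. The same holds with $V,V'$ exchanged, which proves the claim.

\emph{Step 2: if $G'$ is adjacent to $G=h(V)$, then $G'=h(V')$ for some $V'$ adjacent to $V$ and of the same type.} We may assume $G'\ne G$. Write $G=G_0\oplus G_1$ and $G'=G_0\oplus G_1'$ with $G_1,G_1'$ indecomposable. By (N1) and (S2), applied to $\End_R(G)$, there is an exact sequence
\[
0\to\Hom_R(G_1,G)\to\Hom_R(G_0',G)\to\Hom_R(G_1',G)\to0
\]
with $G_0'\in\add G_0$. The last term is reflexive, hence projective away from $\m$. So at each nonmaximal prime $G_1$ lies in $\add G_0$. The summand $U$ of $V$ with $h(U)=G_0$ is thus already tilting at these primes, and its other completion $V'$ has the type of $V$. By Step 1, $h(V')\ne G$. At most two resolving modules contain $G_0$, so $h(V')=G'$.

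\emph{Step 3: changing the type.} Fix $\p$ and an indecomposable summand of $\widehat{V_\p}$. Under $h$ it corresponds to a class $\rho\in H_\p$. By Step 2 and Lemma \ref{lemToric}(1), we can move $V$, keeping its type, until $h(V)$ is the module $G$ of Lemma \ref{lemToric}(2).

Let $U$ be the summand of $V$ with $h(U)=eG$. At $\p$ it lacks just the chosen summand, and at the other nonmaximal primes it is tilting. So its completions have at most two types. Both occur, because the two distinguished completions are built from approximations and hence commute with flat base change. By (N1) and (S2), only finitely many resolving modules contain $eG$. Step 1 now shows that $U$ has finitely many completions, and by (S1) they are connected.

We can thus perform any single mutation of the type. By (N3), $V$ is connected to a module having the type of $A$. Steps 2 and 1 finish the proof.
\end{proof}

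\section{Cutting polygons}\label{secCut}
Call $\Pi$ \emph{good} if $R_\Pi$ has a toric resolving generator $T$ with $T\sim\Omega T$. For a good triangle or quadrilateral every toric resolving generator has this property, by Lemmas \ref{lemOmega} and \ref{lemToric}.

\subsection{Restriction to a piece}
Cut $\Pi$ in two along a segment joining lattice points of its boundary, and let $\Pi'$ be one of the pieces. The subdivision defines a projective crepant birational morphism $\pi:Y\to\operatorname{Spec}R$. The scheme $Y$ is normal and Gorenstein, $\RG(\cO_Y)=R$, and the closed fiber $C$ is a curve. In particular coherent sheaves have no cohomology above degree one. At one point $y\in C$ the completed local ring is $R'=R_{\Pi'}$. Fix an ample line bundle $\cL$.

For a reflexive $R$-module $G$, put $\widetilde G=(\pi^*G)^{\vee\vee}$ and let $G|_{\Pi'}$ be its completed stalk at $y$. The arguments below adapt the methods of Van den Bergh \cite{V1,V2}; see \cite{T2} for recent related work in relative dimension one.

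\begin{prop}\label{propRes}
Let $G$ be resolving, $A=\End_R(G)$ and $\cA=\mathcal End(\widetilde G)$. Then $\cA$ is CM, and $\RG$ is an equivalence $D^b(\operatorname{coh}\cA)\to D^b(\operatorname{mod}A)$ taking $\cA$ to $A$. The module $G|_{\Pi'}$ is resolving, and $G\mapsto G|_{\Pi'}$ preserves adjacency.
\end{prop}
\begin{proof}
The maps $G\to\Gamma(\widetilde G)$ and $A\to\Gamma(\cA)$ go from reflexive to torsion-free modules and are bijective in codimension one, so they are bijective.

First localize at a prime of height two, so that $Y$ becomes a normal surface. There is a map $\cO^r\to\widetilde G$ that is onto outside a finite set. Hence $\RG(\widetilde G)=G$, which is now CM, and Grothendieck duality gives $H^1(\widetilde G^\vee)=0$. The induced map $(\widetilde G^\vee)^r\to\cA$ is onto outside a finite set, so $H^1(\cA)=0$ after this localization.

Over $R$, then, $H^1(\cA)$ has finite length. Since $A$ has depth three, the identity $\RG_C=\RG_\m\RG$ gives
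\[
H^1_C(\cA)=H^1(\cA),\qquad H^2_C(\cA)=0.
\]
As $\cA$ is reflexive and $C$ has codimension two, the sheaves $\mathcal H^i_C(\cA)$ vanish for $i<2$. It follows that $H^1(\cA)=0$, and that $H^2_x(\cA)$ embeds in $H^2_C(\cA)=0$ for each closed point $x$. Thus $\cA$ is CM and $\RG(\cA)=A$.

Since $A$ has finite global dimension, $\Phi=\cA\otimes^{\mathbf L}_A-$ is a fully faithful left adjoint of $\RG$. The trace pairing identifies $\cA$ with $\cA^\vee$. So if $\RG(Z)=0$, duality gives
\[
\mathbf R\!\Hom_\cA(Z,\cA)=\mathbf R\!\Hom_Y(Z,\cO)=\mathbf R\!\Hom_R(\RG(Z),R)=0.
\]
Therefore every counit triangle $\Phi\RG(\cF)\to\cF\to Z$ splits. For $\cF=\cA\otimes\cL^j$ the summand $Z$ is torsion-free and generically zero, hence zero. These sheaves thus lie in the image of $\Phi$. By ampleness $\RG$ has no kernel, so it is an equivalence. Every coherent $\cA$-module is now perfect, and $G|_{\Pi'}$ is resolving.

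Finally, let $eG$ contain all summands of $G$ but one. The summands of $G|_{\Pi'}$ missing from $(eG)|_{\Pi'}$ correspond to the simple $\cA$-modules at $y$ killed by $e$. The global sections of such a module have finite length, and all their composition factors equal the one simple $A$-module killed by $e$. Any two such $A$-modules admit a nonzero map between them. By the equivalence and Schur's lemma, at most one summand is missing.
\end{proof}

Restriction need not commute with $\Omega$. We get around this by first moving to a generator whose dual comes from a globally generated sheaf.

\begin{prop}\label{propCut}
If $\Pi$ is a good triangle or quadrilateral, then $\Pi'$ is good.
\end{prop}
\begin{proof}
Apply Proposition \ref{propRes} to a toric resolving generator $T$. Then $T'=T|_{\Pi'}$ is a toric resolving generator over $R'$. Choose $n$ so that $H^1(\cA\otimes\cL^n)=0$ and $\widetilde T^\vee\otimes\cL^n$ is globally generated, and put $V=\Gamma(\cA\otimes\cL^n)$.

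This module is the image of $A$ under a derived autoequivalence, and $\Ext^i_A(V,A)=H^i(\cA\otimes\cL^{-n})=0$ for $i>1$. So $V$ is a tilting module. Moreover $h(V)=\Gamma(\widetilde T\otimes\cL^{-n})$ is toric, so $V$ is connected to $A$ by Lemma \ref{lemToric} and Proposition \ref{propLift}. Then so is $\beta(V)=T\oplus V^+$. With $G=h(V^+)$ we get $R\oplus G\sim T$, and Lemma \ref{lemOmega} gives
\begin{equation}\label{eqChain}
T\sim\Omega^{-1}T\sim\Omega^{-1}(R\oplus G).
\end{equation}

The sheaf $\Phi(V^+)$ is a locally split extension of $\cA\otimes\cL^n$ by $\widetilde T^r$. Put $\cE=\mathcal Hom_\cA(\Phi(V^+),\widetilde T)$. Then $\Gamma(\cE)=G$, and $\Gamma(\cE^\vee)=\Hom_A(T,V^+)=G^*$ by Lemma \ref{lemh}. There is a locally split sequence
\[
0\to\cO^r\to\cE^\vee\to\widetilde T^\vee\otimes\cL^n\to0 .
\]
Hence $\cE^\vee$ is CM and globally generated, and the completed stalk of $\cE$ at $y$ is additively equivalent to $T'$. Choosing generators of $G^*$ and dualizing, we obtain exact sequences of CM modules and sheaves
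\[
0\to G\to R^s\to G'\to0,\qquad 0\to\cE\to\cO^s\to\cF\to0 .
\]
Here $R\oplus G'=\Omega^{-1}(R\oplus G)$. The quotients $\pi^*G'$ and $\cF$ of $\cO^s$ agree generically, and $\cF$ is reflexive, so $\cF=\widetilde{G'}$. Taking stalks at $y$ gives $(R\oplus G')|_{\Pi'}=\Omega^{-1}T'$. The restriction of \eqref{eqChain} is therefore $T'\sim\Omega^{-1}T'$, and Lemma \ref{lemOmega} gives $\Omega T'\sim T'$.
\end{proof}

\subsection{The standard triangles}
The starting point was suggested by the work of A. Goncharov and L. Shen \cite{GS} on Donaldson-Thomas transformations for local systems, in the case of a sphere with three punctures. The triangular quivers in the proof are well known to have maximal green sequences.

\begin{prop}\label{propBase}
For $n\ge3$ the triangle with vertices $(0,0)$, $(n,0)$, $(0,n)$ is good.
\end{prop}
\begin{proof}
In this proof the variables are $x,y,z$, and $H=(\Z/n)^3/\langle(1,1,1)\rangle$. Let $T=T_H$, and let $T_0=eT$ be the sum of the $R_\chi$ for which $\chi$ has two equal entries.

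We first show that $\Omega T=\Omega_{T_0}T$. For $\chi=(i,0,0)$ with $0<i<n$, the module $R_\chi$ is generated by $x^i$ and $(yz)^{n-i}$, so its syzygy is $R_{-\chi}$. By symmetry, taking syzygies permutes the nonfree summands of $T_0$.

Up to exchanging two variables, any other $\chi$ is $(p,p+q,0)$ with $p,q,r>0$ and $p+q+r=n$. The monomial maps $x^p,y^q,z^r$ into $R_\chi$ start in $T_0$. If a monomial map into $R_\chi$ is divisible by none of them, its source has entries in $(0,p]$, $(p,p+q]$ and $(p+q,n]$, so it does not start in $T_0$. These three maps thus form a right $\add T_0$-approximation. Its kernel $K(p,q,r)$ consists of the relations of degree $\chi$ among $x^p,y^q,z^r$.

On the other hand, $R_\chi$ has three generators, and its syzygy consists of the solutions in $R^3$ of
\[
f_1\,y^qz^{q+r}+f_2\,z^rx^{r+p}+f_3\,x^py^{p+q}=0 .
\]
Necessarily $f_1=x^pf_1'$, $f_2=y^qf_2'$ and $f_3=z^rf_3'$. Dividing by $x^py^qz^r$ leaves the relation $f_2'x^r+f_3'y^p+f_1'z^q=0$, of degree $(r,r+p,0)$. So the syzygy is $K(r,p,q)$, and $\Omega T=\Omega_{T_0}T$.

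By \eqref{eqOmega} and (S2), it remains to connect $\Lambda$ to $\Lambda[1]$ for the finite dimensional algebra $\Lambda=\End_R(T)/(e)$. Represent its vertices by integer triples $(i,j,k)$ with $k-n<i,j<k$, and grade modules by $k-(i+j)/2$. Then $z$ has degree $1$, while $x$ and $y$ have degree $-1/2$ and commute with $z$.

Under the arrows $z$ alone, a module is a direct sum of strings. A nonzero degree-preserving map between strings weakly lowers the midpoint, and keeps it only if it is an isomorphism. So $x$ and $y$ send each string into the sum of the strings of strictly smaller midpoint.

List all possible strings $L_1,\dots,L_m$ by weakly increasing midpoint, and regard them as $\Lambda$-modules with $x=y=0$. We have shown that $\Hom(L_i,L_j)=0$ for $i<j$, and that every module has an increasing filtration with $i$th subquotient in $\add L_i$. Consequently the modules filtered by $L_1,\dots,L_i$ form a torsion class, and these classes form a maximal chain. Now apply (S4).
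\end{proof}

\subsection{The general case}
\begin{thm}\label{thmGood}
Every lattice triangle and every convex lattice quadrilateral is good.
\end{thm}
\begin{proof}
We use Proposition \ref{propCut} repeatedly. Place a triangle with a vertex at the origin and edge directions $(1,0)$ and $(p,q)$, where $p,q>0$. For large $s$ it is cut from the triangle $(0,0),(sp,0),(sp,sq)$. The latter has a unimodular corner, so it is cut from a large standard triangle.

Label a quadrilateral $p_0p_1p_2p_3$ so that the rays $p_0p_1$ and $p_3p_2$ do not meet. Place it in the upper half-plane, with $p_0=0$ and $p_1$ on the positive horizontal axis. Put $w=p_2-p_3$. For large $k$ the function $\ell(x,y)=x+ky$ is positive on $p_3$ and $w$. For large $s$ put $m=\ell(p_3)(1+s\ell(w))$. The line $\ell=m$ lies beyond the quadrilateral, and it meets the rays $p_0p_1$, $p_3p_2$ and $p_0p_3$ in the lattice points
\[
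q_1=(m,0),\qquad q_2=p_3+s\ell(p_3)w,\qquad q_3=(1+s\ell(w))p_3 .
\]
Cut the triangle $p_0q_1q_3$ along $p_3q_2$, and then cut $p_0q_1q_2p_3$ along $p_1p_2$.
\end{proof}

From now on $A$ is the complete Jacobian algebra of the Gale-Robinson quiver, and $\Lambda_J$ is its quotient by the idempotents outside $J$. This is the Jacobian algebra of the restriction of $(Q,W)$ to $J$. By Lemma \ref{lemJac}, the monomials surviving in $\Lambda_Je_v$ are those of $S(J,v)$. So $P(J,v)=\Lambda_Je_v$ when this set is finite.

\begin{cor}\label{corPath}
If $J$ is proper, then $\Lambda_J$ is connected to $\Lambda_J[1]$.
\end{cor}
\begin{proof}
Pick $k\notin J$ and write $A=\End_R(T)$ with $T=\bigoplus_{i=1}^NR_{i-k}$. Let $V$ be the completion of $Ae_k$ over $A/(e_k)[1]$. Then $h(V)=\Omega T\sim T$, so $V$ is connected to $A$ by Proposition \ref{propLift}. Tensor the chain with $\Lambda_J$.
\end{proof}

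\section{From silting complexes to cluster variables}\label{secCluster}
When $W$ is degenerate, a chain of silting complexes need not be a sequence of cluster mutations. We compare the two through their walls. Reading reddening sequences from paths that cross finitely many walls is an idea of G. Muller \cite{Mu}.

\subsection{Comparison of walls}
Fix a nonempty set $J$ of vertices, possibly all of them. Cluster cones will be those of $B_J$, and silting cones those of $\Lambda_J$. For a dimension vector $n\ne0$, let $\mathcal P$ be the space of potentials on $Q_J$ whose cycles have length at most $4+\sum n_i$. Longer cycles impose no relations on nilpotent representations of dimension $n$. Let $Z(\theta,n)\subseteq\mathcal P$ consist of the potentials that have a nilpotent $\theta$-semistable representation of dimension $n$.

\begin{lem}\label{lemClosed}
The set $Z(\theta,n)$ is Zariski closed. It equals $\mathcal P$ if $\theta$ is a generic point of a facet of a cluster cone with primitive normal $n$. It does not equal $\mathcal P$ if $\theta$ is interior to a cluster cone.
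\end{lem}
\begin{proof}
In dimension $n$ we may replace $\theta$ by a rational point with the same semistable representations. The nilpotent semistable representations of $Q_J$ have a projective good quotient \cite{K}. The Jacobian relations define a closed invariant subset of their product with $\mathcal P$, so its image in $\mathcal P$ is closed.

By the splitting theorem of \cite{DWZ1}, a potential whose quadratic part has maximal rank has the same nilpotent representations as some potential on the $2$-acyclic quiver of $B_J$. Such potentials are dense, and every potential on the $2$-acyclic quiver arises in this way. On that quiver the truncations of nondegenerate potentials are dense \cite[Corollary 7.4]{DWZ1}. Both remaining claims now follow from (C1) and closedness, applied to the two quivers.
\end{proof}

The weight argument in the next lemma is close in spirit to \cite{TV}, and its use of isolated critical points goes back to K. Saito \cite{Sa}.

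\begin{lem}\label{lemWall}
Let $\theta$ be a generic point of a facet of a silting cone. Let $L$ be the stable module there, and $n\in\Z^N$ its dimension vector extended by zero. One of the following holds.
\begin{enumerate}
\item[(a)] We have $Bn=0$, and for some $p\in\{a,b\}$ and $q\in\{c,d\}$ the entry $n_i$ depends only on $i$ modulo $\gcd(p,q)$.
\item[(b)] We have $\Ext^1(L,L)=0$ and $Z(\theta,n)=\mathcal P$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose first that the uncompleted Jacobian algebra has a $\theta$-stable module $L'$ of dimension $n$ that is not nilpotent. Some nonconstant monomial of degree zero then acts invertibly on $L'$. It is central and kills the vertex simples, so there are no maps or extensions between them and $L'$. Thus \eqref{eqEuler} gives $Bn=0$.

By symmetry, assume that $z_1z_3$ divides this monomial. Every monomial in $z_1,z_3$ divides one of its powers, and so acts injectively. Such monomials join any two vertices that are congruent modulo $\gcd(a,c)$, in both directions. This gives (a).

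Now suppose there is no such $L'$. Let $\mathcal M$ be the smooth moduli space of $\theta$-stable representations of $Q_J$ of dimension $n$, without relations. Then $L$ is the only critical point of $f=\operatorname{tr}W$ on $\mathcal M$, and the kernel of the Hessian there is $\Ext^1(L,L)$.

Assume $b>\max(c,d)$; the cases where $a$, $c$ or $d$ is largest are symmetric. Give $z^\lambda$ the weight $\lambda_3+\lambda_4-\lambda_2$. Then $W$ has weight one. Every cycle has weight at least one, because
\[
b\lambda_2\le c\lambda_3+d\lambda_4<b(\lambda_3+\lambda_4).
\]
The weights define an action of $\C^*$ on $\mathcal M$, which fixes $L$.

In suitable homogeneous formal coordinates at $L$, the function $f$ is a nondegenerate quadratic form plus a series $f'$ of order at least three in further variables $u_1,\dots,u_m$. These have integer weights $w_i$, and $f'$ has an isolated critical point. Suppose $m>0$, and choose $i$ maximizing $|3w_i-1|$. The $u_i$-axis is not critical, so $f'$ contains a monomial $u_i^ku_j$ with $k\ge2$. Then $w_j=1-kw_i$, and
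\[
|3w_j-1|=|3kw_i-2|>|3w_i-1|,
\]
a contradiction. So the Hessian is nondegenerate and $\Ext^1(L,L)=0$.

By the implicit function theorem, each $W'\in\mathcal P$ near $W$ has a unique critical point $L(W')$ near $L$, depending holomorphically on $W'$. Let $t\star W'$ multiply each cycle of weight $w$ by $t^{w-1}$. For $|t|=1$ we have $L(t\star W')=t^{-1}L(W')$. Hence the trace $\phi(W')$ of a cycle of weight $w$ on $L(W')$ satisfies $\phi(t\star W')=t^{-w}\phi(W')$.

But $\star$ fixes $W$ and has nonnegative weights, so the Taylor series of $\phi$ at $W$ must vanish. All cycles thus have trace zero on $L(W')$, which is therefore nilpotent. The closed set $Z(\theta,n)$ contains a neighborhood of $W$, so it is all of $\mathcal P$.
\end{proof}

\begin{prop}\label{propCompare}
Let a silting cone $\sigma$ lie in a cluster cone $\tau$. Let $\sigma'$ be the silting cone across a facet of $\sigma$, and $\theta$ a generic point of that facet. In case \textup{(a)}, $\theta$ is interior to $\tau$ and $\sigma'\subseteq\tau$. In case \textup{(b)}, $\theta$ lies on a facet of $\tau$, and $\sigma'$ lies in the cluster cone across it.
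\end{prop}
\begin{proof}
In case (b), $\theta$ is on the boundary of $\tau$ by Lemma \ref{lemClosed}. If this happened in case (a), then $\pm n$ would be a $c$-vector of $B$ lying in its kernel. A mutated matrix is the Gram matrix of $B$ on the $c$-vectors, so it would have a zero column. Zero columns persist under mutation. This is impossible, since the first column of $B$ is nonzero and mutation at $1$ relabels $B$ cyclically.

So in each case the interior of $\sigma'$ meets the stated cluster cone. By (S3) and Lemma \ref{lemClosed} it meets no facet of that cone, so it lies inside it.
\end{proof}

\subsection{Proofs of the first two theorems}
\begin{proof}[Proof of Theorem \ref{thmRed}]
Corollary \ref{corPath} gives a chain of silting cones from the negative to the positive orthant. By Proposition \ref{propCompare}, each lies in a cone of $\Delta^-$. A cluster cone containing the positive orthant equals it, because the vertex simples are semistable on the coordinate hyperplanes.
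\end{proof}

Together with (C1), this has the following consequence. For proper $J$ and any nondegenerate potential on the $2$-acyclic quiver of $B_J$, each indecomposable projective has the form $M(z)$. In particular it is finite dimensional.

\begin{proof}[Proof of Theorem \ref{thmCyclic}]
(1) Finiteness of $S(J,v)$ forces $J$ to be proper. Take a generic path through the chain of silting cones just used. We evaluate the product in (C2) along it, once for the restriction of $W$ and once for a nondegenerate potential $W'$ for $B_J$.

By Proposition \ref{propCompare}, the nontrivial factors for $W'$ occur exactly at the walls of kind (b), where they agree with the factors for $W$. At a wall of kind (a), say with $(p,q)=(a,c)$, we have $n_v=0$. Otherwise $J$ would contain the class of $v$ modulo $\gcd(a,c)$, and $S(J,v)$ would contain all positive multiples of $(c,0,a,0)$. Since also $Bn=0$, the factor at this wall commutes with all the others and fixes $x_v$.

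The two products therefore agree on $x_v$. So $P(J,v)$ and the projective $M(z)$ at $v$ for $W'$ have the same generating function of quotients. They then have the same dimension vector and the same $F$-polynomial. The same mutations performed in $B$ give a cluster variable with this $F$-polynomial.

(2) Suppose $W$ is nondegenerate. Mutation at vertices of $J$ commutes with restriction to $J$ \cite{L}, and, by its definition, with extension of representations by zero. So for proper $J$ the restricted potential is nondegenerate, and $\Lambda_Je_v$ is a representation $M(z)$ of $(Q,W)$. If, say, $\gcd(a,c)>1$, take $J$ to be a residue class modulo this number. Then $\Lambda_Je_v$ is infinite dimensional, a contradiction.

Conversely, let $\gcd(ab,cd)=1$ and let $J$ be the whole vertex set. The silting complexes connected to $A$ are tilting modules, and their summands have positive rank. The rank of a class $\theta$ is $\sum\theta_i$. In case (a) the vector $n$ would be constant, so that $\theta$ would have rank zero. Hence all facets of these cones are of kind (b). By Proposition \ref{propCompare}, the cones are exactly those of $\Delta^+$.

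We now induct along a mutation sequence. As long as no $2$-cycle has occurred earlier, the Jacobian algebra of the mutated quiver with potential is $\End_R(h(V))$ for the corresponding tilting module $V$, by \cite[Section 5]{BIRS}. Its quiver has no loops. The multiplicities in the middle term of the exchange sequence of $V$ at $k$ therefore count either all arrows into $k$ or all arrows out of $k$. By \eqref{eqg}, they are the numbers $\max(\epsilon b'_{jk},0)$. Since the columns of $(b'_{ij})$ sum to zero, this leaves no room for a $2$-cycle through $k$. So $W$ is nondegenerate.

(3) We saw in (2) that $\Lambda_Je_v$ is some $M(z)$ for each proper $J$. Conversely, let $M=M(z)$ have simple top, with minimal presentation $P_1\to Ae_v\to M\to0$. This presentation is presilting, so $\Hom(Ae_v,M)\to\Hom(P_1,M)$ is onto. But $e_vAe_v=Re_v$, so every map $Ae_v\to M$ is a central multiple of the projection and vanishes on $P_1$. Hence $\Hom(P_1,M)=0$. If $J$ is the support of $M$, then $\Lambda_J\otimes_AP_1=0$, and so $M=\Lambda_Je_v$.
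\end{proof}

\begin{ex}
For Somos-$5$ we have $(a,b,c,d)=(1,4,2,3)$, and $W$ is degenerate. The set $S(\{1,2,3,4\},3)$ consists of the exponents of
\[
1,\quad z_1,\quad z_3,\quad z_1z_3,\quad z_1z_4,\quad z_2z_4,\quad z_2z_4^2 .
\]
By \eqref{eqF} and Theorem \ref{thmCyclic},
\[
(1+y_1)(1+y_1+y_1y_4)(1+y_2+y_1y_2+y_1y_2y_4)+y_1^3y_2y_3y_4^2
\]
is the $F$-polynomial of a cluster variable.
\end{ex}

\begin{ex}
The assumption $\{a,b\}\ne\{c,d\}$ cannot be removed. For $(1,2,1,2)$ the set $S(\{1,2\},1)$ is the chain of exponents of $1,z_1,z_1z_3$, so \eqref{eqF} has four terms. But $B=0$, so every non-initial $F$-polynomial has the form $1+y_i$.
\end{ex}

\section{The action of $\Theta$}\label{secTheta}
As in \cite{GW}, the representations $\Theta^k(M)$ carry the $\Z^4$-grading transported from $M$.

\begin{proof}[Proof of Theorem \ref{thmTheta}]
(1) Sufficiency is \cite[Theorem 1.8]{GW}. By \cite[Lemma 4.1]{GW}, the new piece of $\Theta(M)$ in degree $\lambda$ is
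\[
\frac{\ker\gamma}{\im\beta}\oplus\im\gamma\oplus\frac{\ker\alpha}{\im\gamma}
\]
for a complex
\begin{equation}\label{eqLocal}
M_{\lambda-e_1-e_2}\xrightarrow{\beta}M_{\lambda-e_1}\oplus M_{\lambda-e_2}\xrightarrow{\gamma}M_{\lambda+e_3}\oplus M_{\lambda+e_4}\xrightarrow{\alpha}M_{\lambda+e_3+e_4}.
\end{equation}
Its dimension is at least that of $\operatorname{coker}\beta$ and that of $\ker\alpha$. If sturdiness fails at $\mu$, one of these is two-dimensional for $\lambda=\mu+e_1+e_2$ or $\lambda=\mu-e_3-e_4$.

(2) If $z=x_i$, then $r=1$ and $\Theta^k(M)$ is calibrated for all large $|k|$ by \cite[Proposition 5.5]{GW}. Assume from now on that $z$ is not one of the $x_i$.

We first show that $r\ge2$. In the proof of Theorem \ref{thmCyclic} we matched cluster variables with the summands of the tilting modules connected to $A$. By \eqref{eqg}, ranks and degrees obey the same recursion, so the summand attached to $z$ has rank $r\ge1$. There are no singular primes of height two, so Step 1 of Proposition \ref{propLift} shows that this summand is $\Hom_R(G,T)$ with $G$ reflexive and $T=T_{\{1,\dots,N\}}$. If $r=1$, then $G=R_i$ for some $i$. The chain of modules $T_{\{k+1,\dots,k+N\}}$ attaches $R_i$ to $x_i$, so $z=x_i$, contrary to assumption.

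Next we bound $\dim\Theta^k(M)$ from below. For decorated representations put
\[
E(M',M)=\hom(M',M)+\mathbf{dim}\,M'\cdot g(M),
\]
where $g(M)$ is the $g$-vector. By \cite[Sections 7 and 10]{DWZ2}, this number is nonnegative, and $E(M',M)+E(M,M')$ is invariant under mutation. The representation $\Theta^k(M)$ is that of $z$ in the seed $(x_{k+1},\dots,x_{k+N})$. Evaluating the invariant for $M'=M(x_{k+i})$ in this seed and in the initial one gives
\[
\dim\Theta^k(M)_i\ge\mathbf{dim}\,M(x_{k+i})\cdot g(M).
\]
By \cite[Proposition 5.5]{GW}, each entry of $\mathbf{dim}\,M(x_{k+i})$ counts the nonnegative solutions of an equation $a\nu_1+b\nu_2+c\nu_3+d\nu_4=|k|+O(1)$. This count is $\kappa|k|^3+O(k^2)$ with $\kappa=1/(6abcd)$. The entries of $g(M)$ sum to $r$, so
\[
\dim\Theta^k(M)\ge rN\kappa|k|^3+O(k^2).
\]

Finally, choose a translate of the orthant $\{\lambda_1,\lambda_2\ge0\ge\lambda_3,\lambda_4\}$ that contains $S$. The description by \eqref{eqLocal} applies to any graded representation, so by induction this translate contains the degrees of $\Theta^k(M)$ for all $k>0$. Dually, a translate of the opposite orthant contains them for all $k<0$. These degrees also lie in $X_{t+k}$, so there are at most $N\kappa|k|^3+O(k^2)$ of them. For large $|k|$ some graded piece therefore has dimension at least $r\ge2$, and $\Theta^k(M)$ is not calibrated.
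\end{proof}

Theorem \ref{thmCyclic} settles which calibrated representations come from cluster variables when $S$ has a unique minimal element and $W$ is nondegenerate. We have not classified those with several minimal elements.

\end{document}
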